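# Knot homology groups from orbifold instantons

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 An observation about bubbles

Consider an instanton on $\mathbb R^4$ that is invariant under a rotation of finite order about a plane. We can slide it along the plane, and we can dilate it. Unless it is flat, these motions displace its energy density, so it lies in a family of dimension at least three.

Three is the number that Floer homology requires. The boundary map and the relation $\partial^2=0$ involve only trajectories of index one and two. A bubble that carries off three units of index cannot form on these.

Kronheimer and Mrowka [12] constructed Floer homology groups for links from instantons with codimension-2 singularities, with one theory for each partial flag manifold of $SU(N)$. We use this observation to give a shorter proof that their groups exist and are functorial.

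### 1.2 Summary of results

**The structure group.** Let $G$ be a compact connected Lie group whose commutator subgroup $G_1$ is simply connected. Let $\mathfrak g$ be the Lie algebra of $G_1$, with inner product $-\operatorname{tr}(\operatorname{ad}a\operatorname{ad}b)$, and let $\mathfrak t$ be a Cartan subalgebra. The roots $\alpha$ are normalized so that $\operatorname{ad}\xi$ has eigenvalues $i\alpha(\xi)$. Fix $\Phi\in\mathfrak t$ with $|\alpha(\Phi)|<1$ for all roots, and suppose that $\Phi$ is *monotone*:

$$\langle\Phi,\xi\rangle=\sum_{\alpha(\Phi)>0}\alpha(\xi)\qquad\text{for all }\xi\in\mathfrak t.\tag{1}$$

For $SU(N)$ or $U(N)$, each decomposition $N=N_1+\dots+N_m$ gives such a $\Phi$. Its eigenvalues are $i\lambda_s$, with multiplicity $N_s$, where

$$\lambda_s=\frac1{2N}\sum_t\operatorname{sign}(t-s)N_t .$$

By (1), $\Phi$ is a rational combination of coroots, so $h=\exp(2\pi\Phi)$ has finite order. Fix an integer $\nu\ge2$ with $h^\nu=1$, for instance the least one. As in [12], the cone angle $2\pi/\nu$ stays fixed throughout.

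**The theorem.** Let $\mathbf Y=(Y,K,\delta)$ consist of a closed connected oriented 3-manifold, an oriented link, and a principal $G/G_1$-bundle. We consider connections with determinant $\delta$ whose limiting meridional holonomy is conjugate to $h^{-1}$, modulo $G_1$-valued gauge transformations. A connection is *simple* if its stabilizer is the center of $G_1$. We call $\mathbf Y$ *admissible* if some holonomy perturbation of the Chern–Simons functional has only simple critical points. The standing hypothesis of [12] implies this.

**Theorem 1.1** (Kronheimer–Mrowka).

(a) *For admissible $\mathbf Y$, the Morse homology $I_*(\mathbf Y)$ of the perturbed Chern–Simons functional is a finitely generated abelian group, independent of auxiliary choices up to canonical isomorphism. It has an absolute $\mathbb Z/2$ grading, and a relative grading modulo the indices of closed loops.*

(b) *A connected oriented cobordism $(W,S,\delta_W)$ between admissible triples, with $S$ an oriented embedded surface and $W$ homology oriented, induces a homomorphism depending only on its isomorphism class. Products induce the identity and composites induce composites. The homology orientation is not needed if $\dim G_1$ is even.*

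(c) *The same holds with local coefficients, finite generation being subject to that of the fibers.*

(d) *Let $G$ be $SU(N)$ or $U(N)$. Then $\mathbf Y$ is admissible if none of the real classes*

$$\frac kN\,c_1(\delta)+\sum_j\mu_j\,\mathrm{PD}[K_j],\qquad 0<k<N,\tag{2}$$

*is integral. Here $K_j$ runs over the components of $K$, and each $i\mu_j$ is any sum of $k$ of the $N$ eigenvalues of $\Phi$. If $\Phi$ has two distinct eigenvalues, the relative grading is defined modulo $2N$.*

### 1.3 Discussion

The proof differs from that of [12] in three places.

First, we impose monotonicity from the start. Singular connections then become smooth orbifold connections, and the singular Fredholm and compactness theory of [10] is not needed. This idea is not new. It is used for $SU(2)$ by Collin and Steer [3] and in [13], and for $SU(3)$ in [14].

Second, and mainly, we avoid the topology of bubbles. In [12], the lost energy is matched exactly with the instanton and monopole charges of solutions on $(S^4,S^2)$. These charges are then constrained by Munari's correspondence with holomorphic data on $\mathbb{CP}^2$ [16] and by the geometry of the Weyl alcove. The low-rank argument of [14] instead classifies the orbifold bundles. We extract just one bubble and apply the opening observation to it. We need no monopole charges, energy identity or holomorphic bundles. The deformations we use are classical, and counting symmetries to bound an index is familiar for pseudoholomorphic curves.

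Third, one $2\times2$ matrix gives orientability, compatibility of signs with gluing, and the mod 2 grading. In [12] orientations come from stabilization, excision and Donaldson's theorem [4]. The use of almost complex structures for this purpose goes back to [4]; see also [13, 7]. The closest precedent for our matrix is in Miyazawa's work on closed 4-manifolds [15], which combines a spinor and a partially defined bundle isomorphism as anticommuting operators. Our signs are a convention. Any other rule compatible with gluing differs from ours by a local system of signs, and so is covered by part (c).

We quote the orbifold index theorem, Uhlenbeck's theorems, a vanishing theorem on $S^4$, and the general analysis of gradient trajectories, on which [12] also relies. These are stated where they are needed. No result of [12] is used. We do not revisit its examples, its slice-genus application, or its results for non-monotone $\Phi$.

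## 2 Instantons on orbifolds

### 2.1 Bundles and connections

Let $\Sigma$ be an oriented codimension-2 submanifold of an oriented manifold $X$. A tubular neighborhood gives charts $(x,w)\mapsto(x,w^\nu)$, and hence an orbifold $\check X$ with local group $\mathbb Z/\nu$ along $\Sigma$. Different tubular neighborhoods give isotopic structures. Metrics, forms and Sobolev spaces on $\check X$ are defined using invariant objects in the charts.

A *$\Phi$-bundle* is an orbifold principal $G$-bundle $P$, with an identification $P/G_1=\delta$, on which the generator of the local group acts by a conjugate of $h$. Connections must induce a fixed connection $\Theta$ in $\delta$, and isomorphisms must induce the identity of $\delta$. We write $\operatorname{ad}P$ for the associated bundle with fiber $\mathfrak g$, and $F_A$ for the $\mathfrak g$-component of the curvature. In local arguments we may therefore replace $G$ by $G_1$.

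These are the singular connections of [12]. Indeed, the centralizer of $h$ is connected because $G_1$ is simply connected. The bound on the roots then shows that it equals the centralizer $G_\Phi$ of $\Phi$. The gauge transformation $\exp(\nu\arg(w)\Phi)$ *untwists* a $\Phi$-bundle into an ordinary bundle with a reduction to $G_\Phi$ along $\Sigma$. It takes the trivial connection in a chart to $d+\Phi\,d\theta$. The process is reversible.

### 2.2 Local analysis

**Lemma 2.1.** *An isomorphism between continuous connections, defined off a closed submanifold of codimension at least two, extends across it. So does a section $u$ whose covariant derivative is bounded.*

*Proof.* In local trivializations we have $dg=gA-A'g$ and $|du|\le C(1+|u|)$. Nearby points can be joined by almost straight paths that miss the submanifold. So $g$ and $u$ are Lipschitz. ∎

Fix $p>4$. We use Uhlenbeck's theorems [17, 18] in the following form; see also [6, §§2.3, 4.4] and [9, §3]. They concern $L^p_{1,\mathrm{loc}}$ connections, and the metrics may vary in a smoothly convergent sequence.

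**(U1)** There is an $\epsilon_0>0$ with the following property. Suppose that $\int|F_{A_n}|^2$ and $\sup|F^+_{A_n}|$ are bounded. After passing to a subsequence, the measures $|F_{A_n}|^2d\mathrm{vol}$ converge. Call the atoms of mass at least $\epsilon_0$ the *concentration points*. Away from this finite set, and after gauge transformations, $A_n$ converges locally uniformly and weakly in $L^p_1$. The convergence is strong wherever $F^+_{A_n}$ converges in $L^p$.

**(U2)** A connection on a punctured ball with $F\in L^2$ and $F^+$ bounded extends, after a gauge transformation, to an $L^p_1$ connection on the ball.

Both statements pass to $\Phi$-bundles. For (U1), the Coulomb gauge on a ball is unique up to a constant. The local group therefore acts by constants in this gauge, and the gauges can be patched using invariant cut-offs. For (U2), the group action extends by Lemma 2.1. Its conjugacy class is constant along the fixed locus, because only finitely many conjugacy classes have order dividing $\nu$.

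### 2.3 Action and monotonicity

For a connection $A$ in dimension four, put $D_A=-d_A^*\oplus d_A^+$ and define its *action* by

$$\kappa(A)=-\frac1{4\pi^2}\int\langle F_A\wedge F_A\rangle=\frac1{4\pi^2}\int\bigl(|F_A^-|^2-|F_A^+|^2\bigr).$$

This is the Chern–Weil integral for $-2p_1(\operatorname{ad}P)$.

**Proposition 2.2.** *On a closed orbifold $\check X$, the number $\operatorname{ind}D_A-\kappa(A)$ is the same for all connections in all $\Phi$-bundles.*

*Proof.* Kawasaki's theorem [8] expresses the index as the Atiyah–Singer integral over $\check X$, plus $1/\nu$ times the sum of the fixed-point integrals over $\Sigma$ for the non-trivial elements of $\mathbb Z/\nu$. The first integral is $\kappa(A)$ plus a term independent of the bundle.

The symbol class of $D$ is $-\frac12$ times the sum of those of the Euler and signature operators. Let $\gamma$ be the action of the generator on $\operatorname{ad}P\otimes\mathbb C$ along $\Sigma$. For $\gamma^j$, the Euler operator has fixed-point term $\operatorname{tr}(\gamma^j)\chi(\Sigma)$. Up to a universal sign, the signature operator has fixed-point term [2, §6]

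$$2\int_\Sigma\operatorname{tr}\bigl(\gamma^je^{iF/2\pi}\bigr)\coth\Bigl(\frac y2+\frac{\pi ij}\nu\Bigr),$$

where $y$ is the normal Euler form in the charts. The only part of these terms that depends on the bundle is a constant multiple of $\cot(\pi j/\nu)\int_\Sigma\operatorname{tr}(\gamma^jF)$.

Finite Fourier inversion gives

$$\frac1\nu\sum_{j=1}^{\nu-1}\cot(\pi j/\nu)\,e^{2\pi ij\mu}=i(1-2\mu)\qquad\text{for }\mu\in(0,1)\cap\tfrac1\nu\mathbb Z,$$

and the sum is zero for $\mu=0$. The total contribution is therefore a multiple of $\int_\Sigma\ell(F)$, where

$$\ell(\xi)=\sum_{0<\mu<1}(1-2\mu)\operatorname{tr}(\operatorname{ad}\xi\,|\,E_\mu).$$

Here $E_\mu$ is the $e^{2\pi i\mu}$-eigenspace of $\operatorname{Ad}h$. Thus $\ell$ is an invariant linear form on the fixed algebra $\mathfrak g^h$, in which $F|_\Sigma$ takes its values.

If $\alpha(\Phi)>0$, the roots $\alpha$ and $-\alpha$ have $\mu=\alpha(\Phi)$ and $\mu=1-\alpha(\Phi)$ respectively. So for $\xi\in\mathfrak t$,

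$$\ell(\xi)=2i\sum_{\alpha(\Phi)>0}\bigl(1-2\alpha(\Phi)\bigr)\alpha(\xi)=2i\Bigl(\sum_{\alpha(\Phi)>0}\alpha(\xi)-\langle\Phi,\xi\rangle\Bigr)=0$$

by (1). An invariant form that vanishes on $\mathfrak t$ is zero. ∎

### 2.4 Bubbles

Let $\Gamma=\mathbb Z/\nu$ act on $S^4=(\mathbb R^2\times\mathbb C)\cup\{\infty\}$ by rotating $\mathbb C$. We also allow the case $\Gamma=1$, in which $h$ is to be read as $1$.

**Proposition 2.3.** *A non-flat anti-self-dual connection $A$ in a $\Phi$-bundle over $S^4/\Gamma$ has $\kappa(A)\ge3$.*

*Proof.* Let $H^i$ be the $\Gamma$-invariant cohomology of the deformation complex of $A$. On the round sphere, $d_A^+$ is surjective for every anti-self-dual connection, by the Weitzenböck formula [1, §6]. So $H^2=0$.

The flat connection on which the generator acts by $h$ has action $0$ and index $-\dim\mathfrak g^h$. Comparing $A$ with it by Proposition 2.2, we obtain

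$$\kappa(A)=\dim H^1+(\dim\mathfrak g^h-\dim H^0)\ \ge\ \dim H^1 .$$

The inequality holds because a parallel section is determined by its value at a fixed point.

The translations of $\mathbb R^2$ and the dilation span a 3-dimensional space of invariant conformal vector fields $v$ on $S^4$. By the Bianchi identity, $d_A(\iota_vF_A)$ is the covariant Lie derivative of $F_A$ along $v$. It is anti-self-dual because $v$ is conformal. So $\iota_vF_A$ defines a class in $H^1$.

Suppose this class vanishes, say $\iota_vF_A=d_Au$. Then

$$\mathcal L_v\langle F_A\wedge F_A\rangle=2\langle[F_A,u]\wedge F_A\rangle=0,$$

so the flow of $v$ preserves the non-zero finite measure $|F_A|^2d\mathrm{vol}$. If $v\neq0$, this flow consists of translations of $\mathbb R^4$ or of dilations about a point. Neither preserves a non-zero finite measure with a density. Hence $v=0$, and $\dim H^1\ge3$. ∎

**Corollary 2.4.** *For connections in $\Phi$-bundles as in (U1), the limit of the measures $\frac1{4\pi^2}|F_{A_n}|^2d\mathrm{vol}$ has mass at least $3$ at every concentration point.*

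*Proof.* Work in a chart about the point $x$, and take a closed ball $U$ about $x$ containing no other concentration point. Let $B(x_n,r_n)$ be a smallest ball with center in $U$ on which $\int|F_{A_n}|^2=\epsilon_0/2$. Then $r_n\to0$ and $x_n\to x$.

Rescale by $1/r_n$ about $x_n$. The rescaled connections have no concentration points, and their self-dual curvature is $O(r_n^2)$. By (U1), a subsequence converges strongly on compact sets to an anti-self-dual connection on $\mathbb R^4$. The limit has finite energy and is not flat.

If the rescaled distance from $x_n$ to the fixed locus stays bounded, move the origin to the nearest fixed point. The limit is then a connection in a $\Phi$-bundle over $\mathbb R^4/\Gamma$. Otherwise we may suppose that, for each $R$, the ball $B(x_n,Rr_n)$ eventually embeds in the orbifold, and we take $\Gamma=1$. We do the same if $x\notin\Sigma$.

In either case the action of the limit is at most the mass at $x$. Extend the limit over $\infty$ by (U2) and apply Proposition 2.3. ∎

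## 3 Instanton Floer homology for knots

### 3.1 Flat connections and holonomy perturbations

There is just one $\Phi$-bundle over $\check Y$ with determinant $\delta$, up to isomorphism. This follows by untwisting, since $G_1$ is 2-connected and the orbit of $\Phi$ is simply connected. Let $\mathcal B$ be the space of its $L^2_m$ connections modulo gauge, with $m\ge3$. The Chern–Simons functional $\mathrm{CS}$ has gradient $*F_B$.

**Lemma 3.1.** *Under the non-integrality hypothesis of Theorem 1.1(d), every critical point of $\mathrm{CS}$ is simple.*

*Proof.* A non-scalar automorphism has a parallel eigenbundle of some rank $k$, with $0<k<N$. Its determinant is an orbifold line bundle with curvature $F=\frac kNF_\Theta$. Along $K_j$ the generator acts on this line by $e^{2\pi i\mu_j}$, with $\mu_j$ as in (2). Untwisting gives an ordinary line bundle $L$ with

$$\tfrac i{2\pi}[F]=c_1(L)-\sum_j\mu_j\,\mathrm{PD}[K_j].$$

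(We fix the sign of $\mathrm{PD}$ by this formula, to agree with [12].) So the class (2) is integral. ∎

We use Floer's perturbations; see [5, §5.5] and [9, §3]. Take $r$ immersed solid tori in $Y\setminus K$ that agree near a transverse disk, and a smooth conjugation-invariant function on $G^r$. Evaluate the function on the $r$ holonomies, and average over the disk against a bump form. The result is a *cylinder function*.

Choose a countable family of these that approximates all such data, including functions with prescribed open support. Sufficiently rapidly convergent sums form a Banach space $\mathcal P$ with the following standard properties. Each $f\in\mathcal P$ is bounded. Its gradient $V_f$ is a smooth function of $B$, is bounded in $L^\infty$, and is continuous in the uniform topology. For $j\le m$, it preserves boundedness in $L^2_j$, and its derivative is a bounded operator on $L^2_j$. Each solid torus avoids $K$, so the link plays no part in these estimates.

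The critical points of $\mathrm{CS}+f$ have bounded curvature. By (U1) and elliptic regularity, the union of the critical sets is therefore proper over $\mathcal P$. Since simple connections form an open set, so do the perturbations that have only simple critical points.

**Lemma 3.2.** *Consider the maps $\mathrm{Hol}:\mathcal B\to G^r/G$ defined by finite tuples of based loops in $Y\setminus K$. They separate points. If $B$ is simple and $H\subset\ker d_B^*$ is finite-dimensional, one of them sends $[B]$ to a manifold point and has derivative injective on $H$.*

*Proof.* Suppose two connections have conjugate holonomies for every tuple. By compactness of $G_1$, one conjugating element serves for all loops. Parallel transport then gives an isomorphism off $K$, which extends by Lemma 2.1. The same reasoning shows that a sufficiently large tuple of holonomies of $B$ has the same stabilizer as $B$.

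Now suppose that, for every tuple, the derivative along $b\in H$ is an infinitesimal conjugation. By finite-dimensionality, one element of $\mathfrak g$ serves for all loops. Integrating along paths gives a solution of $d_Bu=b$ off $K$, and this extends by Lemma 2.1. Since $d_B^*b=0$, we get $b=0$. As $H$ is finite-dimensional, a single tuple suffices. ∎

Call a simple critical point $\mathfrak a$ *non-degenerate* if its extended Hessian

$$L_{\mathfrak a}=\begin{pmatrix}0&-d_B^*\\-d_B&*d_B+DV_f\end{pmatrix}$$

is invertible. By Lemma 3.2, no non-zero element of its cokernel is orthogonal to every $V_f$. So for admissible $\mathbf Y$, the Sard–Smale theorem provides an $f$ whose critical points are simple and non-degenerate, and hence finite in number. We assume this from now on.

### 3.2 The 4-dimensional equations

On $\mathbb R\times\check Y$ the perturbed equation is

$$F_A^++(dt\wedge V_f)^+=0,\qquad\text{or, in temporal gauge,}\qquad\dot B=-*F_B-V_f(B).\tag{3}$$

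For an interval $I$, put $e(I)=\int_I\|\dot B\|^2dt$. This is the drop in $\mathrm{CS}+f$, while $2\pi^2\kappa$ is the drop in $\mathrm{CS}$. Thus

$$\bigl|2\pi^2\kappa(A|_{I\times\check Y})-e(I)\bigr|\le2\sup|f|,\qquad |F_A|\le C(1+|\dot B|).\tag{4}$$

Given a cobordism, attach cylindrical ends to obtain $\check W^+$. On the ends, and possibly on finitely many other product regions, we use (3) with $f$ replaced by a smooth path $f_t$. This path vanishes near the finite endpoints of each region, and equals the chosen $f$ far along each end. Elsewhere the equation is $F_A^+=0$.

Write $Q_A$ for the linearized equation together with $-d_A^*$. A solution is *regular* if $Q_A$ is surjective. Let $M_d(W;\mathfrak a,\mathfrak b)$ be the set of isomorphism classes of solutions, in all $\Phi$-bundles, with limits $\mathfrak a,\mathfrak b$ and with $\operatorname{ind}Q_A=d$. For the cylinder we write $M_d(\mathfrak a,\mathfrak b)$.

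By an *operator on* a Euclidean bundle $E$ we mean $-d^*\oplus d^+$ coupled to $E$, plus a term of order zero, such as $DV_f$. On each end it must be asymptotic to $d/dt+L$, with $L$ self-adjoint and invertible.

We use four general facts about gradient trajectories; see [5, Chapters 3–5] and [11, §§7, 13, 14, 18–20].

**(F1) Regularity and decay.** An $L^p_1$ solution is locally $L^2_m$ in a suitable gauge. On a finite cylinder, weak $L^p_1$ convergence of solutions improves to interior $L^2_m$ convergence modulo gauge. A solution on a half-cylinder with $e<\infty$ converges exponentially to a critical point. The exponential estimates are uniform for solutions that stay near that point.

**(F2) Linear gluing.** Operators as above are Fredholm. Gluing along a common limit adds indices. It gives an associative product $o_1o_2$ on orientations of determinant lines, with units given by the invertible operators $d/dt+L$. The product preserves complex orientations. For direct sums,

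$$(o_1o_2)\oplus(o_1'o_2')=(-1)^{\operatorname{ind}Q_1'\operatorname{ind}Q_2}\,(o_1\oplus o_1')(o_2\oplus o_2').$$

**(F3) Unique continuation.** A solution of the flow equation, of its linearization, or of the adjoint equation is determined by its value at one time. An element of $\ker Q_A^*$ that vanishes on a collar in $\check W^+$ is zero.

**(F4) Non-linear gluing.** Suppose a broken solution has two regular pieces that are isolated, modulo translation for pieces on a cylinder. Then the nearby solutions form a single regular branch, parametrized by large neck length and oriented by linear gluing. On a cylinder this is understood modulo translation. The same holds in regular one-parameter families. There is no further gluing parameter, because the center of $G_1$ acts on each piece.

These facts are usually written for manifolds. Their proofs use the underlying space only through local elliptic theory, the Sobolev, multiplication and Rellich theorems, integration by parts, and the resulting spectral theorem for $L$. All of these hold on $\check Y$ and $\check W$: apply the usual statements to invariant sections in finitely many charts. Unique continuation in the unperturbed region is applied on the complement of $S$, whose removal does not disconnect anything. So the proofs apply unchanged, as they do in [3, 13].

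### 3.3 Transversality

**Proposition 3.3.** *After a small change of $f$ that preserves its critical set, all trajectories are regular. On a cobordism, a generic change of $f_t$ in one collar makes all solutions regular. Two such choices can be joined by a regular one-parameter family.*

*Proof.* This is Floer's argument. By the Sard–Smale theorem, it suffices to show that a non-zero $(c,\psi)\in\ker Q_A^*$ pairs non-trivially with some variation of the perturbation. Pairing with $Q_Ad_Au=(-d_A^*d_Au,0)$ shows that $c$ is parallel, and hence zero. On a product region write $\psi=(dt\wedge b(t))^+$. In temporal gauge the adjoint equation gives $d_B^*b=0$ and $\dot b=(*d_B+DV_f)b$.

On the cylinder, we vary $f$ within the closed subspace of $\mathcal P$ whose gradients vanish on the critical set. Small variations of this kind preserve the critical set and its non-degeneracy. Constant trajectories are already regular.

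For a non-constant trajectory, $\langle b,\dot B\rangle$ is constant and therefore zero. By (F3), $b(0)$ and $\dot B(0)$ are non-zero and $B(0)$ is simple. Also $[B(0)]$ is not critical, and it occurs at no other time, since the trajectory is not periodic.

By Lemma 3.2 and compactness, some map $\mathrm{Hol}$ is immersive on the span of $b(0)$ and $\dot B(0)$, and separates $[B(0)]$ from the critical set and from the rest of the trajectory. Choose a function supported near $\mathrm{Hol}[B(0)]$ whose derivative along $b(t)$ is non-negative, and positive at $t=0$. Thickening the loops slightly gives a cylinder function $f'$ that vanishes near the critical set and has $\int df'(b(t))\,dt>0$.

On a cobordism, the slices in a collar adjoining an end are simple by (F3). If $\psi$ is orthogonal to all variations of $f_t$ there, Lemma 3.2 gives $b=0$ on the collar. Then $\psi=0$ by (F3). The same argument applies to families. ∎

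### 3.4 Compactness

**Lemma 3.4.** *For connections on $\check W^+$ with critical limits, $\operatorname{ind}Q_A-\kappa(A)$ depends only on those limits.*

*Proof.* Let $A$ and $A'$ have the same limits. Deform them to be constant far along the ends, and glue each to the mirror image of $A$. This gives two connections on the double of $\check W$. Index and action are additive, and on the double the perturbation term is a compact operator. Apply Proposition 2.2 to both connections and subtract. ∎

**Proposition 3.5.** *Let $A_n$ be solutions with fixed limits and index $d$, on a cylinder or a cobordism. On a cobordism, allow the auxiliary data to converge, or a neck carrying equation (3) to become infinitely long. Then a subsequence converges, away from finitely many points, to a broken solution of total index $d'$. Either $d'\le d-3$, or there is no concentration and $d'=d$.*

*Proof.* **Bounds.** By Lemma 3.4, $\kappa(A_n)$ is independent of $n$. The equations give $|F^+_{A_n}|\le C$. Divide the domain into a compact part and at most three cylinders on which (3) holds. The action of each part is bounded below, by the bound on $F^+$ or by (4). Each is therefore also bounded above. So $\int|F_{A_n}|^2$ is bounded on the compact part, and $e$ is bounded on the cylinders.

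**Local limits.** We can now apply (U1) near the compact part, or along any sequence of translates in a cylinder. The perturbation at time $t$ depends only on the slice at time $t$. It therefore converges except at the finitely many times where concentration occurs. So the limit solves the equation almost everywhere, and by (U2) and (F1) it extends to a solution.

The curvatures converge strongly off the exceptional slices, and are locally bounded in $L^p$ off the concentration points. Since $F^+$ is bounded, the action densities converge to the density of the limit plus atoms $m_x$ at the concentration points. Corollary 2.4 gives $m_x\ge3$.

**Breaking.** Choose small disjoint neighborhoods of the critical points, on each of which $\mathrm{CS}$ has a single-valued branch. There is an $\eta>0$ such that $e([-2,2])<\eta$ excludes concentration over $[-1,1]$ and forces those slices into the chosen neighborhoods. The first assertion follows from (4). The second holds because a sequence with $e\to0$ subconverges to a constant solution.

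The bound on $e$ now shows that all slices lie in these neighborhoods, outside a bounded number of intervals of bounded length. Pass to a subsequence along which the distances between these intervals, and from them to the compact part, converge or tend to infinity. The local limits $A^1,\dots,A^k$, some possibly constant, have critical limits by (F1). Consecutive limits match, since each gap stays within one neighborhood.

**The index.** The action of a gap is proportional to the difference of the values of one branch of $\mathrm{CS}$ at its two ends. It tends to zero as we let $n\to\infty$ and then move these ends far along the adjacent pieces. Hence

$$\kappa(A_n)=\sum_i\kappa(A^i)+\sum_xm_x .$$

Concatenating the $A^i$ gives a connection with the same limits as $A_n$, with index $d'$ and action $\sum\kappa(A^i)$. By Lemma 3.4, $d-d'=\sum m_x$. If there are no atoms, the estimates in (F1) give convergence to the broken solution in the usual sense. ∎

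### 3.5 Orientations

The bundles $\Lambda^1$ and $\Lambda^0\oplus\Lambda^+$ are modules over the quaternions $\mathbb R\oplus\Lambda^+$, and the symbol of $-d^*\oplus d^+$ is linear over them. So, with suitable normalization, a self-dual form $\omega$ defines endomorphisms $J_\omega$ that commute with the symbol and satisfy $J_\omega^2=-|\omega|^2$.

Choose a unit vector field on $\check Y$ that is positively tangent to $K$. One exists because $Y$ is parallelizable and every map from a solid torus to $S^2$ is null-homotopic. It defines a translation-invariant unit form $\omega_Y$ on $\mathbb R\times\check Y$, and we write $J$ for $J_{\omega_Y}$. An operator is *complex at infinity* if its limits commute with $J$.

We also need a reference bundle. The map from the maximal torus of $G$ to $G/G_1$ has connected kernel, so it has a right inverse. Fix one. It turns $\delta$ into an ordinary $G$-bundle $P'$ with determinant $\delta$. We pull $P'$ back to the orbifold, where the local groups act trivially on its fibers.

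**Lemma 3.6.** *Let $P$ be a $\Phi$-bundle on $\check W^+$. Let $Q$ and $Q'$ be operators on $\operatorname{ad}P$ and $\operatorname{ad}P'$ that are complex at infinity. Then $\operatorname{ind}Q\equiv\operatorname{ind}Q'\pmod2$, and there is a canonical bijection $\tau$ from orientations of $Q'$ to orientations of $Q$. It is invariant under isomorphism, continuous in families, and multiplicative under gluing.*

*Proof.* Choose a self-dual form $\omega$ that equals $\omega_Y$ on the ends and, along $S$, equals the normalized self-dual part of the area form. Make it transverse to zero. Its zero set is then a union of circles $C\subset W\setminus S$.

Since $G_1$ is connected, there is an isomorphism $u:P\to P'$ near $C$. Let $\chi\ge0$ be a cut-off that is positive on $C$ and supported where $u$ is defined. On forms with values in $\operatorname{ad}P\oplus\operatorname{ad}P'$, set

$$\mathcal J=\frac1{\sqrt{|\omega|^2+\chi^2}}\begin{pmatrix}J_\omega&-\chi u^{-1}\\ \chi u&-J_\omega\end{pmatrix}.$$

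Since $u$ commutes with $J_\omega$, we have $\mathcal J^2=-1$. Moreover $\mathcal J$ commutes with the symbol and the limits of $T=Q\oplus Q'$. So $T$ differs by a compact operator from the complex-linear operator $\frac12(T-\mathcal JT\mathcal J)$. Thus $T$ has even index and inherits a complex orientation.

This orientation does not depend on the choices. The possible $\chi$ form a convex set. Given $(\omega_0,u_0)$ and $(\omega_1,u_1)$, join the forms by a generic path that is fixed on $S$ and on the ends. Its zero set is a compact surface in $[0,1]\times(W\setminus S)$. Because $G_1$ is simply connected, $u_0$ and $u_1$ extend over a neighborhood of this surface. This joins the two complex structures. Invariance and continuity follow.

Let $n=\operatorname{ind}Q'$. Define $\tau(o')$ by requiring $\tau(o')\oplus o'$ to be $(-1)^{n(n-1)/2}$ times the complex orientation. The structures $\mathcal J$ glue. By the parity statement, the sign in (F2) is $(-1)^{n_1n_2}$. It is cancelled because

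$$\binom{n_1+n_2}2=\binom{n_1}2+\binom{n_2}2+n_1n_2 .$$

So $\tau$ is multiplicative. ∎

The bundle $\operatorname{ad}P'$ is the sum of $\mathfrak t$ and complex line bundles. Fix an identification $\mathfrak t=\mathbb C^k\oplus\mathbb R^\rho$, where $\rho\in\{0,1\}$ is the parity of $\dim G_1$. Then $\operatorname{ad}P'$ is the sum of a complex bundle and $\mathbb R^\rho$.

On each $\check Y$, choose an invertible limit operator $L'$ that respects this splitting and is complex-linear on the first summand. On the second summand, take the untwisted extended Hessian plus a small positive constant. Let $R_W$ be any operator with these limits that likewise respects the splitting and the complex structure.

A homology orientation of $W$ is an orientation of the determinant line of $-d^*\oplus d^+$ with these small weights, and homology orientations compose by gluing. The kernels, cokernels and gluing maps are described by de Rham cohomology, which is the same for $\check W$ as for $W$. So we obtain orientations $o_W$ of $R_W$ that multiply under composition, with $o_W=1$ for a product. When $\rho=0$ no homology orientation is involved.

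It remains to make our operators complex at infinity. For each critical point $\mathfrak a$, take the $J$-linear part of $L_{\mathfrak a}$ and add a constant to make it invertible. Choose an orientation $\lambda_{\mathfrak a}$ of $d/dt+L_t$, where $L_t$ is the straight path from this operator to $L_{\mathfrak a}$. This is unambiguous, since automorphisms of $\mathfrak a$ act trivially on $\operatorname{ad}P$. Let $\lambda_{\mathfrak a}^{-1}$ be the inverse orientation for the reversed path. Choose $\lambda'$ in the same way for $L'$.

For a connection $A$ from $\mathfrak a$ to $\mathfrak b$, on a cobordism from $\mathbf Y_0$ to $\mathbf Y_1$ or on a cylinder, define the orientation $o_A$ of $Q_A$ by

$$\lambda_{\mathfrak a}\,o_A\,\lambda_{\mathfrak b}^{-1}=\tau\bigl(\lambda_0'\,o_W\,(\lambda_1')^{-1}\bigr).$$

The inner factors cancel in a product, so Lemma 3.6 gives

$$o_{A_1\#A_2}=o_{A_1}o_{A_2}.\tag{5}$$

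In particular, a constant trajectory has $o_A=o_Ao_A$, and so is positively oriented.

Finally, let $\operatorname{gr}(\mathfrak a)\in\mathbb Z/2$ be the difference of the indices of the operators oriented by $\lambda_{\mathfrak a}$ and $\lambda'$. The parity statement in Lemma 3.6 becomes

$$\operatorname{ind}Q_A\equiv\operatorname{gr}(\mathfrak a)-\operatorname{gr}(\mathfrak b)+\operatorname{ind}R_W\pmod2.\tag{6}$$

### 3.6 Floer homology, cobordisms and invariance

*Proof of Theorem 1.1.* For each admissible triple, fix a tubular neighborhood, a metric, a connection $\Theta$, a regular perturbation, and the choices made in section 3.5. Choose regular data on each cobordism.

Non-constant trajectories have index at least $1$. Constant trajectories and solutions on a cobordism have index at least $0$, and solutions in a regular one-parameter family have index at least $-1$. By Proposition 3.5, there is therefore no concentration for $d\le2$, or for $d\le1$ in a family.

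It follows that $M_1(\mathfrak a,\mathfrak b)/\mathbb R$ and $M_0(W;\mathfrak a,\mathfrak b)$ are finite. So is the set of solutions of index $-1$ in a family. By (F4), the one-dimensional moduli spaces are compactified by the once-broken solutions.

On the free abelian groups generated by the critical points, define

$$\partial\mathfrak a=\sum_{\mathfrak b}\#\bigl(M_1(\mathfrak a,\mathfrak b)/\mathbb R\bigr)\,\mathfrak b,\qquad m_W\mathfrak a=\sum_{\mathfrak b}\#M_0(W;\mathfrak a,\mathfrak b)\,\mathfrak b,$$

counting with the signs $o_A$. By (5), the boundary of $M_2/\mathbb R$ gives $\partial^2=0$. The boundary of $M_1(W)$ gives $\partial m_W-m_W\partial=0$. The two terms have opposite signs because forward translation points into $W$ on one end and out of $W$ on the other.

Two choices of data on $W$, with the same data on the ends, are joined by a regular family. Counting its solutions of index $-1$ gives a chain homotopy between the two maps. So the map on homology depends only on the isomorphism class of the cobordism.

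For a composite cobordism, stretch the neck. Proposition 3.5 and (F4) identify its solutions of index $0$, once the neck is long, with matching pairs of solutions of index $0$ on the two pieces. By (5) the signs multiply. This proves the composition law.

On a product with product data, the only solutions of index $0$ are the constants, so $m_W=1$. Now put different auxiliary data at the two ends of a product. The composition law shows that the resulting maps form a transitive system of isomorphisms. This proves (a) and (b), apart from the gradings.

By (6), $\partial$ has odd degree. The canonical isomorphisms have even degree, because $\operatorname{ind}R_W$ is even on a product. So the $\mathbb Z/2$ grading is well defined. Additivity of the index gives the relative grading.

For (c), attach to each generator its fiber in the local system. Weight each solution by the map assigned to its deformation class, by the local system or by a morphism of local systems along the cobordism. This class is constant on each component of a one-dimensional moduli space. At a broken end it is the composite of the classes of the pieces. Every identity above therefore persists.

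The first assertion of (d) is Lemma 3.1. For the second, a closed loop in $\mathcal B$ gives a $\Phi$-bundle over $S^1\times\check Y$. Comparison with a constant loop, by Proposition 2.2, shows that its index equals its action. Untwisting gives a vector bundle $E$ that splits as $\bigoplus E_s$ over $S^1\times K$. Since $\det E$ is pulled back from $Y$, we have $c_1(E)^2=0$ and $\sum\deg E_s=0$.

We compute the action using $A_0+\beta(r)\Phi\,d\theta$, where $\beta$ is a cut-off and $A_0$ is split and pulled back from $S^1\times K$ near the link. Only the cross term adds to the Chern–Weil integral of $A_0$, and we find

$$\kappa=4Nc_2(E)-4N\sum_s\lambda_s\deg E_s .$$

With two eigenvalues we have $\lambda_1-\lambda_2=\frac12$. So $\kappa=4Nc_2(E)-2N\deg E_1$, which is a multiple of $2N$. ∎
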